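\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,framed}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{coro*}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
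\newcommand{\fn}{\mathfrak{n}}
\newcommand{\wt}{\widetilde}

\title{Rationality of $\SL_n$ representation varieties of surface groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rapinchuk, Benyash-Krivetz and Chernousov proved in 1996 that the variety of representations of a closed orientable surface group in $\GL_n$ is rational. For $\SL_n$ their method gives only unirationality. We prove that the $\SL_n$ representation variety is rational, over any field, for every $n\geq3$ and every genus $g\geq4$. When $n$ is odd, genus $3$ is also allowed.

The proof constructs families of pairs in $\SL_n$, of dimension about $n/2$, along which the commutator changes by unipotent factors that depend linearly on the parameters. It also applies to non-orientable surfaces and to Fuchsian groups. As a further consequence, every fiber of the product of four commutators on $\SL_n$ is stably rational for $n\geq3$.
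\end{abstract}

\maketitle

\section{Introduction}

\subsection{Representation varieties}

Let $\pi_g$ be the fundamental group of the closed orientable surface of genus $g\geq2$. For an algebraic group $G$, the \emph{representation variety} $\Hom(\pi_g,G)$ is the set of solutions in $G^{2g}$ of
\[ [A_1,B_1]\cdots[A_g,B_g]=1,\qquad\text{where }[A,B]:=ABA^{-1}B^{-1}. \]
For $G=\GL_n$ or $\SL_n$ in characteristic zero, this variety is irreducible (\cite{Li93}, \cite{RBC96}) and has rational singularities \cite{Bud21}.

It is natural to ask for a parametrization of the solutions. A variety over a field $k$ is \emph{rational} if it is birational over $k$ to an affine space. It is \emph{stably rational} if its product with some affine space is rational, and \emph{unirational} if it is dominated by a rational variety. In \cite{RBC96}, Rapinchuk, Benyash-Krivetz and Chernousov proved that $\Hom(\pi_g,\GL_n)$ is rational over $\mathbb{Q}$. For $\Hom(\pi_g,\SL_n)$ they obtained unirationality, leaving rationality open. Non-orientable surfaces were then studied in \cite{BC97}.

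\subsection{The determinant problem}

The difference between the two groups comes down to a single equation. Fix all the generators except one pair $(A,B)$, so that the relation takes the form
\[ BAB^{-1}=HA. \]
Then $A$ and $HA$ must have the same characteristic polynomial, which is a linear condition on one row of $A$. Once it holds, $B$ varies in an open subset of a vector space. This is, in outline, why the $\GL_n$ variety is rational.

For $\SL_n$ one must also solve $\det B=1$. This is a norm equation for the degree $n$ extension generated by $A$, and the difficulty is a real one. Bandman, Kunyavskii and Skorobogatov \cite{BKS25} recently showed that a fiber of the commutator map on $\SL_2$ can be irrational over its field of definition.

\subsection{Rationality theorems}

We show that four handles are enough to overcome this, however large $n$ is. Set
\[ g(n):=\begin{cases}3&\text{if $n$ is odd,}\\4&\text{if $n$ is even.}\end{cases} \]

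\begin{thm*}[\textbf{\ref{thm: surface}}]
If $n\geq3$ and $g\geq g(n)$, then $\Hom(\pi_g,\SL_n)$ is rational over every field.
\end{thm*}

The proof uses $g(n)$ handles, and it does not matter what they are attached to. A \emph{boundary condition} will be a geometrically integral variety $Y$ with an action of $\GL_n$, together with an equivariant morphism $z:Y\to\SL_n$. Let $\cR_g(Y)$ be the variety of solutions of
\[ [A_1,B_1]\cdots[A_g,B_g]\,z(y)=1,\qquad A_i,B_i\in\SL_n,\quad y\in Y. \]

\begin{thm*}[\textbf{\ref{thm: main}}]
If $n\geq3$ and $g\geq g(n)$, then $\cR_g(Y)$ is birational to $Y\times\Aff^{(2g-1)(n^2-1)}$.
\end{thm*}

Different choices of $Y$ give the following.

\begin{coro*}[\textbf{\ref{coro: fibers}}]
If $n\geq3$ and $g\geq g(n)$, then for every $c\in\SL_n(k)$ the variety $[A_1,B_1]\cdots[A_g,B_g]=c$ is stably rational over $k$. If $c$ is scalar, it is rational.
\end{coro*}

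\begin{coro*}[\textbf{\ref{coro: nonorientable}}]
If $n\geq3$, and $\Gamma$ is the fundamental group of a connected sum of more than $2g(n)$ projective planes, then $\Hom(\Gamma,\SL_n)$ is rational over every field.
\end{coro*}

There is a similar statement for Fuchsian groups (Corollary \ref{coro: Fuchsian}). Our method does not decide the cases $n=2$ or $g=2$, nor the case $g=3$ with $n$ even (see Section \ref{section: remaining}).

\subsection{Moving handles}

We take the equations in the opposite order from \cite{RBC96}. The determinant equation is imposed first, which is easy to do on its own. There remain $n-1$ equations, comparing the characteristic polynomials of $A$ and $HA$. These will be solved by varying the other handles, and hence $H$.

The characteristic polynomial of $(1+N)M$ is linear in $N$, provided that $N$ kills a subspace $\langle v,Mv,\dots,M^{j-1}v\rangle$ and takes values in it. So we need to vary a pair in $\SL_n$ in such a way that its commutator is multiplied by factors of this shape. The main construction of the paper does this.

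\begin{framed}
\noindent\underline{Input}: a general pair $A,B\in\SL_n$, and general subspaces $W,W'\subset k^n$ of dimensions $\lfloor\frac{n-1}{2}\rfloor$ and $\lceil\frac{n-1}{2}\rceil$.

\smallskip
\noindent\underline{Output}: a vector space $\cL$ of dimension $\lfloor\frac{n-1}{2}\rfloor$, and for a general element of $\cL$ a new pair $\wt A,\wt B\in\SL_n$ with
\[ [\wt A,\wt B]=(1+\Delta)\,[A,B]\,(1+\Delta'). \]
Here $\Delta:k^n/W\to W$ and $\Delta':k^n/W'\to W'$ are linear functions on $\cL$.
\end{framed}

We call this a \emph{move}. Two or three handles supply at least $n-1$ parameters, in which the remaining equations are linear. Moves are reversible, so solving these equations gives a birational map rather than just a dominant one.

\subsection{The structure of the paper}

The remaining sections are as follows.
\begin{enumerate}
\setcounter{enumi}{1}
\item \textbf{Preliminaries.} Notation is fixed, the irreducibility of $\cR_g(Y)$ is recalled, and the linear algebra is collected.
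\item \textbf{Handles and moves.} Moves are defined, counted, and shown to be reversible.
\item \textbf{The relaxed variety.} The variety cut out by the determinant equation alone is parametrized. Moves of several handles are assembled into an involution.
\item \textbf{Configurations of full rank.} The resulting linear system is shown to have full rank at a general representation.
\item \textbf{Rationality.} The main theorem and its corollaries are proved.
\item \textbf{An example and the remaining cases.} A move in $\SL_3$ is written out, and the limits of the method are explained.
\end{enumerate}

\section{Preliminaries}

Fix a field $k$ and an integer $n\geq3$. Varieties carry their reduced structure, and morphisms and birational maps are defined over $k$. Points, vectors and subspaces are taken over an algebraic closure $\bar k$.

Let $V=\bar k^n$, with standard basis $e_0,\dots,e_{n-1}$. For $M\in\End(V)$, write $\chi_M(x):=\det(x-M)$. The characteristic polynomials of two elements of $\SL_n$ differ by an element of
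\[ \cP:=\langle x,x^2,\dots,x^{n-1}\rangle. \]

\subsection{Boundary conditions}

\begin{defn}
A \textbf{boundary condition} is a geometrically integral $k$-variety $Y$ with an action of $\GL_n$, together with a morphism $z:Y\to\SL_n$ such that $z(\gamma y)=\gamma z(y)\gamma^{-1}$. Its \textbf{representation variety} in genus $g$ is
\[ \cR_g(Y):=\{(A_1,B_1,\dots,A_g,B_g,y)\in\SL_n^{2g}\times Y\;:\;[A_1,B_1]\cdots[A_g,B_g]\,z(y)=1\}. \]
\end{defn}

The next statement is well known. We give the counting proof in the style of Liebeck and Shalev \cite{LS05b}, because it covers every characteristic.

\begin{prop}\label{prop: irreducible}
If $g\geq2$, then $\cR_g(Y)$ is geometrically irreducible.
\end{prop}
\begin{proof}
Let $\mu:\SL_n^{2g}\to\SL_n$ be the product of $g$ commutators, and let $d=(2g-1)(n^2-1)$. By Frobenius' formula, the number of $\mathbb{F}_q$-points over $c\in\SL_n(\mathbb{F}_q)$ is
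\[ |\SL_n(\mathbb{F}_q)|^{2g-1}\sum_\psi\frac{\psi(c)}{\psi(1)^{2g-1}}, \]
where $\psi$ runs over the irreducible characters of $\SL_n(\mathbb{F}_q)$. By \cite[Theorem 1.1]{LS05a}, for fixed $n$ and $t>2/n$ the sum $\sum_\psi\psi(1)^{-t}$ tends to $1$ as $q\to\infty$. Taking $t=2g-2$, the number of points is $(1+o(1))q^d$.

By the Lang--Weil estimate \cite{LW54}, each fiber of $\mu$ over $\bar{\mathbb{F}}_p$ therefore has dimension $d$, with exactly one component of that dimension. No component has dimension less than $d$, so the fiber is irreducible. The set of points of the $\mathbb{Z}$-scheme $\SL_n$ whose fiber is geometrically irreducible of dimension $d$ is constructible \cite[9.2.6, 9.7.7]{EGA}. It contains every closed point, so it contains every point.

Over $\bar k$, then, $\mu$ is an equidimensional morphism of smooth varieties, and so it is flat. Its base change $\cR_g(Y)\to Y$ is an open map with irreducible fibers and irreducible target. Hence the source is irreducible.
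\end{proof}

\subsection{Cyclic vectors}

For $M\in\End(V)$ and $v\in V$, define
\[ K_j(M,v):=\langle v,Mv,\dots,M^{j-1}v\rangle,\qquad D(M,v):=\det(v,Mv,\dots,M^{n-1}v). \]
The spaces $K_j(M,v)$ are the \textbf{Krylov subspaces}. The vector $v$ is \textbf{cyclic} for $M$ if $D(M,v)\neq0$, and an operator is \textbf{cyclic} if it has a cyclic vector. The centralizer of a cyclic operator is the algebra of polynomials in it.

Suppose $v$ and $v'$ are cyclic for $M$ and $M'$, and that $\chi_M=\chi_{M'}$. Then there is a unique $B$ with $Bv=v'$ and $BM=M'B$. It sends $M^iv$ to $(M')^iv'$, so
\begin{equation}\label{eq: det}
\det B=D(M',v')/D(M,v).
\end{equation}

\begin{lemma}\label{lemma: Sourour}
For each $c\in\SL_n$ there are $A,B\in\SL_n$, with $A$ cyclic, such that $BAB^{-1}=cA$; equivalently, $[A,B]c=1$.
\end{lemma}
\begin{proof}
It is enough to find $A\in\SL_n$ such that $A$ and $cA$ are cyclic with the same characteristic polynomial, since $B$ can be rescaled over $\bar k$. If $c$ is scalar, take the companion matrix of $x^n+(-1)^n$.

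Otherwise we use Sourour's theorem \cite{Sou86}: a non-scalar invertible matrix is a product of two matrices with any prescribed eigenvalues, provided the product of all these eigenvalues is its determinant. Choose distinct $t_1,\dots,t_n$ with product $1$, and write $c=MA^{-1}$, where $M$ has eigenvalues $t_i$ and $A^{-1}$ has eigenvalues $t_i^{-1}$.
\end{proof}

\subsection{The linearity lemma}

For a subspace $U\subset V$, let
\[ \fn(U):=\{N\in\End(V)\;:\;NV\subset U,\ NU=0\}. \]
The map $N\mapsto1+N$ embeds the additive group $\fn(U)$ in $\SL_n$. For $w\in V$ and $m\in V^*$, write $w\otimes m$ for the operator $v\mapsto m(v)w$.

For $j=1$, the following lemma is the pole placement theorem of control theory (see \cite{Won67}), and it is the same kind of linearity as is used in \cite{RBC96}. In general, it amounts to a familiar property of determinants of Hessenberg matrices.

\begin{lemma}\label{lemma: linear}
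Let $M\in\SL_n$, and suppose $U=K_j(M,v)$ has dimension $j$, where $1\leq j<n$. For $N\in\fn(U)$, set $M_N:=(1+N)M$ and
\[ \lambda_M(N):=\chi_{M_N}-\chi_M\in\cP. \]
\begin{enumerate}
\item $M_N^iv=M^iv$ for $i<j$, and $D(M_N,v)=D(M,v)$.
\item The map $\lambda_M:\fn(U)\to\cP$ is linear. It is zero if $MU=U$.
\item For $m\in V^*$, let $\theta_m(x):=m(\adj(x-M)v)$. If $m$ kills $U$ and $\deg f<j$, then
\[ \lambda_M(f(M)v\otimes m)=-xf\theta_m=-x\,\theta_{mf(M)}. \]
\item If $v$ is cyclic, then $m\mapsto\theta_m$ is injective. It sends the annihilator of $U$ onto the polynomials of degree less than $n-j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in (1) holds because $NU=0$. By induction, $M_N^iv\in M^iv+K_i(M,v)$ for all $i$, which gives the second.

Extend scalars to $\bar k(x)$, and let $\Theta:=NM(x-M)^{-1}$, so that $\chi_{M_N}=\chi_M\det(1-\Theta)$. The image of $\Theta$ lies in $U$, so this determinant may be computed on $U$. If $\deg f<j$, then
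\begin{equation}\label{eq: resolvent}
(x-M)^{-1}f(M)v\equiv f(x)\,(x-M)^{-1}v\pmod U,
\end{equation}
because $(f(x)-f(M))(x-M)^{-1}$ is a polynomial in $M$ of degree less than $j$. Since $M(x-M)^{-1}=x(x-M)^{-1}-1$, it follows that
\[ \Theta f(M)v=xf(x)\,N(x-M)^{-1}v. \]
So $\Theta|_U$ has rank at most one, and $\det(1-\Theta)=1-\mathrm{tr}(\Theta|_U)$. Let $\epsilon$ be the $\bar k(x)$-linear form on $U$ which sends $f(M)v$ to $f(x)$. We obtain
\[ \lambda_M(N)=-x\,\epsilon\big(N\,\adj(x-M)v\big). \]
This proves (2) and the first equality in (3). The second follows by applying $m$ to \eqref{eq: resolvent}.

Finally, $\theta_m/\chi_M=\sum_{i\geq0}m(M^iv)x^{-i-1}$. So $\theta_m$ determines $m$ when $v$ is cyclic, and $\deg\theta_m<n-j$ when $m$ kills $U$. Counting dimensions gives (4).
\end{proof}

We will also need to split an element of $\fn(U)$ multiplicatively.

\begin{lemma}\label{lemma: split}
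Let $U\subset X\oplus X'\subset V$ and $N\in\fn(U)$. Write $N=P+Q$, with $PV\subset X$ and $QV\subset X'$. Then
\[ (1-Q)(1+N)=1+P, \]
and $(P,Q)$ is the only pair with images in $X$ and $X'$ which satisfies this equation.
\end{lemma}
\begin{proof}
The equation says that $N=P+Q(1+N)$; that is, $P$ and $Q(1+N)$ are the two components of $N$. These components kill $U$, so they are unchanged by right multiplication by $1+N$ or by its inverse $1-N$.
\end{proof}

\section{Handles and moves}

From now on, set
\[ a:=\left\lfloor\tfrac{n-1}{2}\right\rfloor,\qquad b:=n-1-a. \]
Then $1\leq a\leq b\leq a+1$.

\subsection{Admissible handles}

A \textbf{handle} is a tuple $(A,B,W,W')$, where $A,B\in\SL_n$ and $W,W'\subset V$ are subspaces of dimensions $a$ and $b$. We write
\[ A':=BAB^{-1},\qquad h:=[A,B]=A(A')^{-1}. \]

\begin{defn}
A handle is \textbf{admissible} if the following hold.
\begin{itemize}
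\item[(H1)] The sums $E_1:=W\oplus W'$ and $E_2:=h^{-1}W\oplus W'$ are direct. Let $\phi_1,\phi_2\in V^*$ be equations of these two hyperplanes.
\item[(H2)] The $n-1$ linear forms $\phi_1A^i$ ($0\leq i<a$) and $\phi_2BA^j$ ($0\leq j<b$) are independent, and their common kernel is spanned by a vector $v$ which is cyclic for $A$. Thus
\[ U_1:=K_a(A,v)\subset E_1,\qquad U_2:=K_b(A',Bv)\subset E_2. \]
\item[(H3)] There are linear maps $\alpha:W\to W'$ and $\beta:W'\to W$ with
\[ U_1=\{w+\alpha w:w\in W\},\qquad U_2=\{h^{-1}\beta w'+w':w'\in W'\}, \]
and the \textbf{monodromy} $\ell:=\beta\alpha\in\End(W)$ is invertible and cyclic.
\end{itemize}
\end{defn}

We call $v$ the \textbf{root} of the handle. Up to scale, it is the only vector with $K_a(A,v)\subset E_1$ and $K_b(A',Bv)\subset E_2$.

Admissibility is an open condition on the smooth variety of handles. Lemma \ref{lemma: commuting} will show that it can be satisfied. The group $\GL_n$ acts on handles by
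\[ \gamma\cdot(A,B,W,W')=(\gamma A\gamma^{-1},\gamma B\gamma^{-1},\gamma W,\gamma W'), \]
and every construction in this section commutes with this action.

\subsection{The space of moves}

Fix an admissible handle. Given $N_1\in\fn(U_1)$ and $N_2\in\fn(U_2)$, use (H1) to write
\[ N_1=P_1+Q_1,\qquad N_2=h^{-1}P_2h+Q_2, \]
where $P_1,P_2$ have image in $W$ and $Q_1,Q_2$ have image in $W'$. Set
\[ \Delta:=P_1-P_2,\qquad\Delta':=Q_1-Q_2. \]

\begin{defn}
The \textbf{space of moves} $\cL$ consists of the pairs $(N_1,N_2)\in\fn(U_1)\times\fn(U_2)$ such that
\begin{itemize}
\item[(M1)] $\Delta W=0$ and $\Delta'W'=0$, and
\item[(M2)] $(1+N_1)A$ and $(1+N_2)A'$ have the same characteristic polynomial.
\end{itemize}
\end{defn}

Condition (M2) says that $\lambda_A(N_1)=\lambda_{A'}(N_2)$. By Lemma \ref{lemma: linear}, $\cL$ is a vector space, with linear maps
\[ \Delta:\cL\to\fn(W),\qquad\Delta':\cL\to\fn(W'). \]
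It is defined by at least as many equations as unknowns. The key point is that these equations are dependent.

\begin{prop}\label{prop: dimension}
The space $\cL$ is isomorphic to the centralizer of $\ell$, and so it has dimension $a$. The move corresponding to $F\in\bar k[\ell]$ satisfies
\begin{equation}\label{eq: P}
P_1(w+w')=F\beta(w'-\alpha w),\qquad P_2(w+hw')=-\ell F(w-\beta w')
\end{equation}
for all $w\in W$ and $w'\in W'$.
\end{prop}
\begin{proof}
Condition (M1) only involves the restrictions of $N_1$ to $E_1$ and of $N_2$ to $E_2$. By (H3), the possible restrictions are
\begin{align*}
N_1(w+w')&=(1+\alpha)\,S\,(w'-\alpha w),\\
N_2(h^{-1}w+w')&=(h^{-1}\beta+1)\,T\,(w-\beta w'),
\end{align*}
for arbitrary linear maps $S:W'\to W$ and $T:W\to W'$. Then
\[ P_1|_W=-S\alpha,\qquad P_2|_W=\beta T,\qquad Q_1|_{W'}=\alpha S,\qquad Q_2|_{W'}=-T\beta. \]
So (M1) is the pair of equations
\[ S\alpha+\beta T=0,\qquad\alpha S+T\beta=0. \]
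Since $\ell$ is invertible, $\alpha$ is injective and $\beta$ is surjective. The second equation forces $S$ to kill $\ker\beta$. It therefore holds exactly when $S=F\beta$ and $T=-\alpha F$ for some $F\in\End(W)$, which is unique. The first equation then reads $F\ell=\ell F$. These values of $S$ and $T$ give \eqref{eq: P}.

It remains to show that each pair of restrictions has exactly one extension satisfying (M2). Two extensions differ by a pair
\[ \big(f_1(A)v\otimes\phi_1,\ f_2(A')Bv\otimes\phi_2\big),\qquad\deg f_1<a,\quad\deg f_2<b. \]
By Lemma \ref{lemma: linear}(3), adding this pair changes $\lambda_A(N_1)-\lambda_{A'}(N_2)$ by $-x\theta_m$, where $\theta$ is formed from $(A,v)$ and
\[ m=\phi_1f_1(A)-\phi_2Bf_2(A). \]
By (H2) and Lemma \ref{lemma: linear}(4), the map $(f_1,f_2)\mapsto-x\theta_m\in\cP$ is injective. Both sides have dimension $n-1$, so it is bijective.
\end{proof}

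The spaces $\cL$ are the kernels of a map of vector bundles of constant rank. So they form a vector bundle of rank $a$ on the variety of admissible handles.

\begin{rem}
The operator $\ell$ is a matrix-valued cross-ratio, obtained by passing around a closed chain of subspaces. Invariants of this kind are familiar from the coordinates of Fock and Goncharov \cite{FG06}, and from the zig-zag monodromies of Goncharov and Kenyon \cite{GK13}. No results from those papers are needed here.
\end{rem}

\subsection{Applying a move}

Let $(N_1,N_2)\in\cL$, and set
\[ A^\flat:=(1+N_1)A,\qquad A'^\flat:=(1+N_2)A'. \]
These lie in $\SL_n$, and have the same characteristic polynomial. By Lemma \ref{lemma: linear}(1),
\[ D(A^\flat,v)=D(A,v)=D(A',Bv)=D(A'^\flat,Bv). \]
So there is a unique $B^\flat$ with $B^\flat v=Bv$ and $B^\flat A^\flat=A'^\flat B^\flat$, and $\det B^\flat=1$ by \eqref{eq: det}. It does not depend on the scaling of $v$.

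\begin{defn}
Suppose that $C:=1-Q_1$ is invertible. The \textbf{result} of the move is the handle $(\wt A,\wt B,W,W')$, where
\[ \wt A:=CA^\flat C^{-1},\qquad\wt B:=CB^\flat C^{-1}. \]
A move is \textbf{allowed} if $C$ is invertible and the result is admissible.
\end{defn}

The zero move leaves the handle unchanged. So the allowed moves form an open neighborhood of the zero section, on which the result is a morphism.

\begin{lemma}\label{lemma: commutator}
The commutator $\wt h:=[\wt A,\wt B]$ equals $(1+\Delta)\,h\,(1+\Delta')$.
\end{lemma}
\begin{proof}
Lemma \ref{lemma: split} gives
\begin{equation}\label{eq: factor1}
C(1+N_1)=1+P_1,\qquad(1-Q_2)(1+N_2)=h^{-1}(1+P_2)h.
\end{equation}
By (M1), $\Delta P_2=0$ and $\Delta'Q_1=0$. Therefore
\begin{equation}\label{eq: factor2}
1+P_1=(1+\Delta)(1+P_2),\qquad1-Q_2=(1+\Delta')C.
\end{equation}
In particular, all of these factors are invertible. Then
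\begin{align*}
\wt h&=C(1+N_1)\,h\,(1+N_2)^{-1}C^{-1}\\
&=(1+P_1)(1+P_2)^{-1}\,h\,(1-Q_2)C^{-1}=(1+\Delta)\,h\,(1+\Delta').\qedhere
\end{align*}
\end{proof}

\subsection{Reversing a move}

Objects attached to the result of a move will be marked with a tilde.

\begin{prop}\label{prop: reverse}
Let $(N_1,N_2)$ be an allowed move, and set $\wt N_i:=-CN_iC^{-1}$. Then $(\wt N_1,\wt N_2)$ is an allowed move of $(\wt A,\wt B,W,W')$, with
\[ \wt\Delta=-\Delta,\qquad\wt\Delta'=-\Delta',\qquad\wt C=C^{-1}. \]
Its result is $(A,B,W,W')$.
\end{prop}
\noindent We call $(\wt N_1,\wt N_2)$ the \textbf{reverse} move. The reverse of the reverse is $(N_1,N_2)$.
\begin{proof}
We first find the new root. By Lemma \ref{lemma: commutator}, $\wt h^{-1}W=(1-\Delta')h^{-1}W$, so $\wt E_2=E_2$. Clearly $\wt E_1=E_1$. Since $Q_1$ kills $U_1$, the operator $C$ fixes $U_1$ pointwise; in particular $Cv=v$ and $\wt Bv=CBv$. By Lemma \ref{lemma: linear}(1),
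\[ K_a(\wt A,v)=CU_1=U_1\subset E_1,\qquad K_b(\wt A',\wt Bv)=CU_2\subset U_2+W'\subset E_2. \]
So $v$ is also the root of the new handle. Hence $\wt U_i=CU_i$, and $\wt N_i\in\fn(\wt U_i)$. Moreover
\begin{equation}\label{eq: undo}
(1+\wt N_1)\wt A=CAC^{-1},\qquad(1+\wt N_2)\wt A'=CA'C^{-1},
\end{equation}
which gives (M2).

Next, $1+\wt N_i=C(1+N_i)^{-1}C^{-1}$. Using \eqref{eq: factor1}, \eqref{eq: factor2} and Lemma \ref{lemma: commutator},
\begin{align*}
C^{-1}(1+\wt N_1)&=(1+P_1)^{-1},\\
(1-\Delta')C^{-1}(1+\wt N_2)&=(1-\Delta')\,h^{-1}(1+P_2)^{-1}h\,(1+\Delta')\\
&=\wt h^{-1}(1+\Delta)(1+P_1)^{-1}\,\wt h.
\end{align*}
The invertible operators $\gamma$ with $(\gamma-1)V\subset W$ form a group, and likewise for $W'$. So the uniqueness in Lemma \ref{lemma: split} applies, and gives
\begin{align*}
1+\wt P_1&=(1+P_1)^{-1},&1+\wt P_2&=(1+\Delta)(1+\wt P_1),\\
1-\wt Q_1&=C^{-1},&1-\wt Q_2&=(1-\Delta')(1-\wt Q_1).
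\end{align*}
Since $\Delta\wt P_1=0$ and $\Delta'\wt Q_1=0$, we get $\wt\Delta=-\Delta$ and $\wt\Delta'=-\Delta'$. This proves (M1), and also that $\wt C=C^{-1}$.

Finally, $CBC^{-1}$ sends $v$ to $\wt Bv$, and it conjugates the first matrix in \eqref{eq: undo} to the second. So $\wt A^\flat=CAC^{-1}$ and $\wt B^\flat=CBC^{-1}$. Conjugating by $\wt C$ returns $A$ and $B$.
\end{proof}

\section{The relaxed variety}

Fix a boundary condition $Y$, and let $s:=g(n)-1$. So $s=2$ for $n$ odd, and $s=3$ for $n$ even. We number the generators so that $\cR:=\cR_{s+1}(Y)$ is defined by
\[ [A_0,B_0]\cdot[A_s,B_s]\cdots[A_1,B_1]\,z(y)=1. \]
Let $\cB:=\SL_n^{2s}\times Y$ be the variety of tuples $(A_1,B_1,\dots,A_s,B_s,y)$. For such a tuple, set
\[ h_i:=[A_i,B_i],\qquad p_0:=z(y),\qquad p_i:=h_ip_{i-1},\qquad H:=p_s. \]
The relation becomes $B_0A_0B_0^{-1}=HA_0$.

\subsection{Imposing the determinant first}

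When $e_0$ is cyclic for $A_0$, the matrix $B_0$ is determined by the vector $u=B_0e_0$. This suggests the following.

\begin{defn}
The \textbf{relaxed variety} is
\[ \cX:=\{(\mathbf{b},A_0,u)\in\cB\times\SL_n\times V\;:\;D(HA_0,u)=D(A_0,e_0)\neq0\}. \]
The \textbf{defect} is the morphism $\delta:=\chi_{HA_0}-\chi_{A_0}$ from $\cX$ to $\cP$. Its zero locus is denoted $\cZ$.
\end{defn}

By \eqref{eq: det}, setting $u=B_0e_0$ identifies $\cZ$ with the open subset of $\cR$ where $e_0$ is cyclic for $A_0$. This subset is non-empty, by Lemma \ref{lemma: Sourour} and the action of $\GL_n$. So it is dense, by Proposition \ref{prop: irreducible}.

Let $G\subset\GL_n$ be the stabilizer of $e_0$; it is a rational variety of dimension $n^2-n$. It acts on $\cX$ and $\cZ$ by conjugating the matrices, and by its given actions on $y$ and $u$. This action has a slice, which we now describe.

Let $J\in\SL_n$ be given by $Je_i=e_{i+1}$ for $i<n-1$, and $Je_{n-1}=(-1)^{n-1}e_0$. Consider the affine space
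\[ \mathcal{J}:=(1+\fn(\langle e_0\rangle))\,J. \]
By Lemma \ref{lemma: linear} with $j=1$, the characteristic polynomial maps $\mathcal{J}$ isomorphically onto $\chi_J+\cP$, and $D(-,e_0)=1$ on $\mathcal{J}$. So if $e_0$ is cyclic for $A_0\in\SL_n$, then a unique element of $G$ conjugates $A_0$ into $\mathcal{J}$, and it depends regularly on $A_0$. Let $\cX_1\subset\cX$ and $\cZ_1\subset\cZ$ be the subvarieties where $A_0\in\mathcal{J}$. Then
\begin{equation}\label{eq: slice}
\cX\simeq G\times\cX_1,\qquad\cZ\simeq G\times\cZ_1.
\end{equation}

\begin{prop}\label{prop: relaxed}
The variety $\cX_1$ is irreducible, and birational to $\cB\times\Aff^{2n-2}$.
\end{prop}
\begin{proof}
It is the hypersurface $D(HA_0,u)=1$ in $\cB\times\mathcal{J}\times V$. We introduce coordinates on an open subset of this product.

By Lemma \ref{lemma: Sourour}, $H=1$ at some point of $\cB$. So the function $d:=D(HJ,He_0)$ is non-zero on a dense open subset of $\cB$, and we work over this subset. As $A_0$ runs over $\mathcal{J}$, the matrix $M:=HA_0$ runs over $(1+\fn(\langle He_0\rangle))HJ$. By Lemma \ref{lemma: linear}, $D(M,He_0)=d$, and $\chi:=\chi_M\in\chi_J+\cP$ can be used as a coordinate in place of $A_0$. In place of $u$, use the polynomial $q$ of degree less than $n$ with $u=q(M)He_0$. The hypersurface becomes
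\[ d\cdot\det q(M)=1. \]

Restrict to the open set where $q=\sigma\bar q$, with $\sigma\neq0$, $\bar q$ monic of degree $n-1$, and $\bar q(0)\neq0$. Reduction modulo $\bar q$ is then a bijection from $\chi_J+\cP$ to the polynomials of degree at most $n-2$. So the remainder $r$ of $\chi$ can be used in place of $\chi$. Restrict further to $r=\tau\bar r$, with $\tau\neq0$, and $\bar r$ monic of degree $n-2$ and coprime to $\bar q$. Then
\[ \det q(M)=\sigma^n\prod_{\bar q(\eta)=0}\chi(\eta)=\sigma^n\tau^{n-1}\nu,\qquad\text{where }\nu:=\prod_{\bar q(\eta)=0}\bar r(\eta). \]
The resultant $\nu$ is a non-vanishing polynomial function of $\bar q$ and $\bar r$. Replace $\tau$ by $\omega:=\sigma\tau$. The equation is now $\sigma=(d\,\nu\,\omega^{n-1})^{-1}$, and the $2n-2$ coordinates $(\bar q,\bar r,\omega)$ are free.

It remains to see that every component of $\cX_1$ meets the open set we have used. The complement of this set is stable under rescaling $u$. A component of $\cX_1$ has codimension one, so if it lay in the complement, it would be a component of the complement. It would then be stable under rescaling $u$. This is impossible, because $D(M,u)$ is homogeneous of degree $n$ in $u$.
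\end{proof}

\subsection{Configurations}

It will be convenient to let the vector $e_0$ vary as well. A \textbf{configuration} is a point $(\mathbf{b},A_0,e,u)$ of $\cB\times\SL_n\times V\times V$. Points of $\cX$ are regarded as configurations with $e=e_0$. For any configuration, set
\[ W:=K_a(HA_0,u),\qquad W':=K_b(A_0,e). \]
The configuration is \textbf{admissible} if these have dimensions $a$ and $b$, and each of the handles
\[ (A_i,B_i,W,p_{i-1}W'),\qquad1\leq i\leq s, \]
is admissible. In this case let $\cL_i$ be their spaces of moves, and let $\cE:=\cL_1\oplus\dots\oplus\cL_s$. An element of $\cE$ gives operators $\Delta_i\in\fn(W)$ and $\Delta'_i\in\fn(p_{i-1}W')$. Define
\[ \Sigma_i:=\sum_{j=1}^i\Delta_j\in\fn(W),\qquad\Sigma'_i:=\sum_{j=1}^ip_{j-1}^{-1}\Delta'_j\,p_{j-1}\in\fn(W'), \]
with $\Sigma_0=\Sigma'_0=0$.

\begin{defn}
An admissible configuration has \textbf{full rank} if the linear map
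\[ \Lambda:=\lambda_{HA_0}(\Sigma_s)+\lambda_{A_0}(\Sigma'_s):\cE\longrightarrow\cP \]
is surjective.
\end{defn}

The configurations of full rank form an open set, stable under $\GL_n$ and under rescaling $u$. Let $\cX^\circ$ be its intersection with $\cX$. The spaces $\cE$ form a $G$-equivariant vector bundle of rank $sa$, which we write as $\pi:\cE\to\cX^\circ$.

\subsection{Moving several handles}

The handles share the subspace $W$, and this allows their moves to be added.

\begin{prop}\label{prop: involution}
There is a $G$-stable open neighborhood $\cE^\circ\subset\cE$ of the zero section, and a $G$-equivariant involution $\iota$ of $\cE^\circ$, such that
\[ \delta\circ\pi\circ\iota=\delta\circ\pi+\Lambda. \]
\end{prop}
\begin{proof}
Take an element of $\cE$ whose $s$ moves are all allowed. Define a new configuration as follows.
\begin{itemize}
\item Replace $(A_i,B_i)$ by the result of the $i$th move, conjugated by $1+\Sigma_{i-1}$.
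\item Replace $A_0$ by $(1-\Sigma'_s)A_0$.
\item Leave $y$, $e_0$ and $u$ unchanged.
\end{itemize}
Mark the new objects with a hat. We claim that
\begin{equation}\label{eq: partial}
\hat p_i=(1+\Sigma_i)\,p_i\,(1+\Sigma'_i).
\end{equation}
This is clear for $i=0$. By Lemma \ref{lemma: commutator} and induction,
\begin{align*}
\hat p_i&=(1+\Sigma_{i-1})(1+\Delta_i)\,h_i\,(1+\Delta'_i)(1+\Sigma_{i-1})^{-1}\,\hat p_{i-1}\\
&=(1+\Sigma_i)\,h_i\,(1+\Delta'_i)\,p_{i-1}\,(1+\Sigma'_{i-1})=(1+\Sigma_i)\,p_i\,(1+\Sigma'_i).
\end{align*}
In particular,
\[ \hat H\hat A_0=(1+\Sigma_s)HA_0,\qquad\hat A_0=(1-\Sigma'_s)A_0. \]
By Lemma \ref{lemma: linear}, the subspaces $W,W'$ and the determinants $D(HA_0,u)$, $D(A_0,e_0)$ are unchanged. So the new configuration lies in $\cX$. By the same lemma, its defect is $\delta+\Lambda$.

Let $\cE^\circ$ be the open set where all $s$ moves are allowed and the new configuration lies in $\cX^\circ$. It is $G$-stable, and contains the zero section. By \eqref{eq: partial},
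\[ \hat p_{i-1}W'=(1+\Sigma_{i-1})\,p_{i-1}W', \]
and $1+\Sigma_{i-1}$ preserves $W$. So the $i$th handle of the new configuration, together with its two subspaces, is the translate by $1+\Sigma_{i-1}$ of the result of the $i$th move. Equip it with the translate of the reverse move. This defines a $G$-equivariant morphism $\iota:\cE^\circ\to\cE$.

The group $1+\fn(W)$ centralizes $\fn(W)$, and likewise for $W'$. So Proposition \ref{prop: reverse} and \eqref{eq: partial} give
\[ \hat\Delta_i=-\Delta_i,\qquad\hat p_{i-1}^{-1}\hat\Delta'_i\,\hat p_{i-1}=-p_{i-1}^{-1}\Delta'_i\,p_{i-1}. \]
Hence $\hat\Sigma_i=-\Sigma_i$ and $\hat\Sigma'_i=-\Sigma'_i$. Now apply the construction a second time. By Proposition \ref{prop: reverse}, the $i$th move is allowed, and it produces the translate by $1+\Sigma_{i-1}$ of the original handle and its original move. Conjugation by $1+\hat\Sigma_{i-1}$ removes this translation. Also, $(1-\hat\Sigma'_s)\hat A_0=A_0$. Therefore $\iota$ preserves $\cE^\circ$, and $\iota^2$ is the identity.
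\end{proof}

\section{Configurations of full rank}

To use the involution, we need $\cX^\circ$ to meet $\cZ$. Since $\cR$ is irreducible, it is enough to check the rank at one configuration, which may be quite degenerate. We will take every $h_i$ to be the identity.

\subsection{Commuting handles}

\begin{lemma}\label{lemma: commuting}
Let $W,W'\subset V$ have dimensions $a$ and $b$, with $W\cap W'=0$. Then there is an admissible handle $(A,B,W,W')$ with $[A,B]=1$, and a vector $w'\in W'$, such that the linear map
\[ \cL\longrightarrow W,\qquad(N_1,N_2)\mapsto\Delta w' \]
is surjective.
\end{lemma}
\begin{proof}
Since $a\leq b$, we can choose $\alpha:W\to W'$ and $\beta:W'\to W$ such that $\ell=\beta\alpha$ has distinct eigenvalues, none equal to $0$ or $1$. Let $U_1$ and $U_2$ be their graphs in $E:=W\oplus W'$. Since $1-\ell$ is invertible, $E=U_1\oplus U_2$.

Choose a basis $v_0,\dots,v_{n-1}$ of $V$, such that $v_0,\dots,v_{a-1}$ span $U_1$ and $v_a,\dots,v_{n-2}$ span $U_2$. Define $A\in\SL_n$ by
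\[ Av_i=v_{i+1}\quad(i<n-1),\qquad Av_{n-1}=(-1)^{n-1}v_0, \]
and let $B:=A^a$. Then $h=1$ and $E_1=E_2=E$. An equation of $E$ is the last coordinate $\phi$. The forms in (H2) are $\phi,\phi A,\dots,\phi A^{n-2}$, which are the coordinates of $v_{n-1},\dots,v_1$. So (H2) holds with root $v_0$. The two Krylov subspaces are $U_1$ and $U_2$, so (H3) holds as well.

By \eqref{eq: P} with $h=1$, the move corresponding to $F\in\bar k[\ell]$ satisfies
\[ \Delta w'=F(1-\ell)\beta w'\qquad\text{for all }w'\in W'. \]
The map $(1-\ell)\beta:W'\to W$ is surjective. So we may choose $w'$ such that $(1-\ell)\beta w'$ is cyclic for $\ell$.
\end{proof}

\subsection{The rank lemma}

\begin{lemma}\label{lemma: rank}
There is a point of $\cR$ with $A_0$ cyclic, and there are vectors $e,u\in V$, such that the configuration $(\mathbf{b},A_0,e,u)$ has full rank.
\end{lemma}
\begin{proof}
Choose any $y\in Y$, and let $c=z(y)$. By Lemma \ref{lemma: Sourour}, choose $A_0$ and $B_0$ with $A_0$ cyclic and $B_0A_0B_0^{-1}=cA_0=:M$. Any choice of commuting pairs $(A_i,B_i)$ completes this to a point of $\cR$, with every $p_i$ equal to $c$ and with $HA_0=M$.

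\emph{The choice of $e$.} As a module for $A_0$, we have $V\simeq\bar k[x]/(\chi_{A_0})$. Let $e$ correspond to a divisor of $\chi_{A_0}$ of degree $n-b$. Then $W'=K_b(A_0,e)$ has dimension $b$, and is invariant under $A_0$. By Lemma \ref{lemma: linear}(2), $\lambda_{A_0}$ vanishes on $\fn(W')$. Therefore
\[ \Lambda=\lambda_M(\Delta_1)+\dots+\lambda_M(\Delta_s). \]

\emph{The choice of $u$.} Consider the pairs $([f],u)$ with $f(M)u\in cW'$, where $[f]$ lies in the projective space of polynomials of degree less than $a$. The $[f]$ for which $\gcd(f,\chi_M)$ has degree $j$ form a set of dimension at most $a-1-j$. For such an $f$, the kernel of $f(M)$ has dimension $j$, because $M$ is cyclic. So $u$ lies in a space of dimension at most $b+j$. The pairs therefore form a set of dimension at most $a+b-1<n$. Hence a general $u$ is cyclic for $M$, and $W=K_a(M,u)$ satisfies $W\cap cW'=0$.

\emph{The choice of handles.} Apply Lemma \ref{lemma: commuting} to $W$ and $cW'$. This gives a commuting handle with space of moves $\cL$, and a vector $w'\in cW'$. Consider the affine space
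\[ \mathfrak{m}:=\{\gamma\in\End(V)\;:\;\gamma|_W=\mathrm{id},\ \gamma(cW')\subset cW'\}. \]
If $\gamma\in\mathfrak{m}$ is invertible, the translate of our handle by $\gamma^{-1}$ is another admissible commuting handle with the same two subspaces. The translation replaces $\Delta$ by $\gamma^{-1}\Delta\gamma=\Delta\gamma$. So it suffices to find invertible $\gamma_1,\dots,\gamma_s\in\mathfrak{m}$ for which
\begin{equation}\label{eq: test}
\cL^s\longrightarrow\cP,\qquad(\xi_1,\dots,\xi_s)\mapsto\sum_i\lambda_M(\Delta(\xi_i)\gamma_i)
\end{equation}
is surjective. This map is defined for all $(\gamma_i)\in\mathfrak{m}^s$, and its surjectivity is an open condition. The invertible elements are dense in $\mathfrak{m}$, so we may test it on singular $\gamma_i$.

Let $\rho$ be a projection onto $W$ which kills $cW'$. By Lemma \ref{lemma: linear}(4) applied to $(M,u)$, there are linear forms $m_1,m_2,m_3$ killing $W$, with
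\[ \theta_{m_1}=1,\qquad\theta_{m_2}=x^a,\qquad\theta_{m_3}=x^b. \]
Take $\gamma_i:=\rho+w'\otimes m_i$, which lies in $\mathfrak{m}$. Then $\Delta\gamma_i=(\Delta w')\otimes m_i$, and $\Delta w'$ runs over all of $W$. By Lemma \ref{lemma: linear}(3), the $i$th term of \eqref{eq: test} has image
\[ \theta_{m_i}\cdot\langle x,x^2,\dots,x^a\rangle. \]
The first two terms give $x,\dots,x^{2a}$, which span $\cP$ when $n$ is odd. When $n$ is even, only $x^{n-1}=x^{a+b}$ is missing, and the third term supplies it.
\end{proof}

\begin{coro}\label{coro: meets}
The open set $\cX^\circ$ meets $\cZ$.
\end{coro}
\begin{proof}
Consider two open subsets of $\cR\times V\times V$. The first is where $(\mathbf{b},A_0,e,u)$ has full rank. The second is where $e$ is cyclic for $A_0$, and $u$ is cyclic for $HA_0$. Both are non-empty by Lemma \ref{lemma: rank}, so they meet by Proposition \ref{prop: irreducible}.

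Take a common point. Act by $\GL_n$ to make $e=e_0$, and rescale $u$ to make $D(HA_0,u)=D(A_0,e_0)$. This gives a point of $\cX^\circ$. Its defect is zero, because $A_0$ and $HA_0$ are conjugate.
\end{proof}

\section{Rationality}

\subsection{The main theorem}

\begin{thm}\label{thm: main}
Let $n\geq3$ and $g\geq g(n)$, and let $Y$ be a boundary condition. Then $\cR_g(Y)$ is birational over $k$ to $Y\times\Aff^{(2g-1)(n^2-1)}$.
\end{thm}
\begin{proof}
Extra handles may be absorbed into the boundary condition, by replacing $Y$ with $\SL_n^{2(g-g(n))}\times Y$. Since $\SL_n$ is rational, we may assume that $g=g(n)=s+1$.

Consider the two $G$-stable subvarieties
\[ \cF:=\{\delta\circ\pi=0\},\qquad\cF':=\{\delta\circ\pi+\Lambda=0\} \]
of $\cE$. The first is a vector bundle of rank $sa$ over $\cZ\cap\cX^\circ$. Since $\Lambda$ is surjective on each fiber, the second is a Zariski locally trivial bundle of affine spaces over $\cX^\circ$, with fibers of dimension $sa-(n-1)$. By Proposition \ref{prop: involution}, $\iota$ restricts to a $G$-equivariant isomorphism
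\[ \cF\cap\cE^\circ\simeq\cF'\cap\cE^\circ. \]
These open sets are non-empty, by Corollary \ref{coro: meets}.

Let $\cF_1$ and $\cF_1'$ be the parts of these two open sets which lie over $\cX_1$. By \eqref{eq: slice}, we have an equivariant isomorphism $G\times\cF_1\simeq G\times\cF_1'$, where $G$ acts on the first factors. Passing to quotients gives $\cF_1\simeq\cF_1'$. The varieties $\cZ_1$ and $\cX_1$ are irreducible, so we have shown that
\[ \cZ_1\times\Aff^{sa}\ \sim\ \cX_1\times\Aff^{sa-(n-1)}, \]
where $\sim$ denotes birational equivalence.

The extra variables can be absorbed by $G$, because $sa\leq\frac32(n-1)\leq n^2-n$. Using Proposition \ref{prop: relaxed} in the last step,
\[ \cR\ \sim\ G\times\cZ_1\ \sim\ \cZ_1\times\Aff^{n^2-n}\ \sim\ \cX_1\times\Aff^{(n-1)^2}\ \sim\ \cB\times\Aff^{n^2-1}. \]
Finally, $\cB\sim Y\times\Aff^{2s(n^2-1)}$, and $2s+1=2g-1$.
\end{proof}

Taking $Y$ to be a point, with $z=1$, gives the following.

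\begin{thm}\label{thm: surface}
If $n\geq3$ and $g\geq g(n)$, then $\Hom(\pi_g,\SL_n)$ is rational over every field.
\end{thm}

\subsection{Products of commutators}

\begin{coro}\label{coro: fibers}
Let $n\geq3$, $g\geq g(n)$ and $c\in\SL_n(k)$. Let $\mathcal{C}\subset\SL_n^{2g}$ be the variety defined by $[A_1,B_1]\cdots[A_g,B_g]=c$. Then $\mathcal{C}\times\Aff^{n^2}$ is rational over $k$. If $c$ is scalar, then $\mathcal{C}$ is rational over $k$.
\end{coro}
\begin{proof}
If $c$ is scalar, take $Y$ to be a point, with $z=c^{-1}$. In general, take $Y=\GL_n$ with the action by left translation, and $z(y)=yc^{-1}y^{-1}$. Conjugating the generators by $y^{-1}$ identifies $\cR_g(Y)$ with $\mathcal{C}\times\GL_n$.
\end{proof}

\subsection{Other groups}

\begin{coro}\label{coro: nonorientable}
Let $n\geq3$ and $g\geq g(n)$. For any word $w$ in letters $c_1,\dots,c_r$, let
\[ \Gamma=\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_r\mid[a_1,b_1]\cdots[a_g,b_g]\,w\rangle. \]
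Then $\Hom(\Gamma,\SL_n)$ is rational over every field. In particular, this holds for the fundamental group of a connected sum of more than $2g(n)$ projective planes.
\end{coro}
\begin{proof}
Take $Y=\SL_n^r$, and let $z$ be the word map of $w$. For $r\geq1$, the word $w=c_1^2\cdots c_r^2$ gives the connected sum of $2g+r$ projective planes.
\end{proof}

\begin{coro}\label{coro: Fuchsian}
Let $n\geq3$ and $g\geq g(n)$, and let $\Gamma$ be the Fuchsian group
\[ \langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_r\mid c_1^{m_1},\dots,c_r^{m_r},\ [a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_r\rangle, \]
where each $m_j\geq2$. Then every irreducible component of $\Hom(\Gamma,\SL_n(\mathbb{C}))$ is rational.
\end{coro}
\begin{proof}
The solutions of $c^m=1$ in $\SL_n(\mathbb{C})$ form finitely many closed conjugacy classes. Each is the quotient of $\GL_n$ by a Levi subgroup, and so is rational. The components of $\Hom(\Gamma,\SL_n(\mathbb{C}))$ are the varieties $\cR_g(Y)$, where $Y$ is a product of $r$ such classes and $z$ is the multiplication map.
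\end{proof}

\section{An example and the remaining cases}

\subsection{A move in $\SL_3$}

Let $n=3$, so that $a=b=1$, and consider the handle of Lemma \ref{lemma: commuting}. Here $A=B$ permutes a basis $v_0,v_1,v_2$ cyclically. The lines $W=\langle w\rangle$ and $W'=\langle w'\rangle$ are given by
\[ v_0=w+\alpha w',\qquad v_1=\beta w+w', \]
where $\alpha$ and $\beta$ are scalars with $\ell=\alpha\beta\neq0,1$. Put $t=F(1-\ell)$. In the basis $v_0,v_1,v_2$, the move corresponding to $F$ is
\[ N_1=t\begin{pmatrix}0&\beta&-\alpha\\0&0&0\\0&0&0\end{pmatrix},\qquad N_2=t\begin{pmatrix}0&0&0\\-\alpha&0&\beta\\0&0&0\end{pmatrix}. \]
Both $(1+N_1)A$ and $(1+N_2)A$ have characteristic polynomial $x^3-\beta tx^2+\alpha tx-1$, as (M2) requires. One finds
\[ \Delta w=0,\qquad\Delta w'=\beta t\,w,\qquad\Delta'w=\alpha t\,w',\qquad\Delta'w'=0. \]
By Lemma \ref{lemma: commutator}, the matrices $(1+N_1)(1-N_2)$ and $(1+\Delta)(1+\Delta')$ are conjugate for general $t$. Indeed, each has trace $3+\ell t^2$.

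\subsection{The remaining cases}\label{section: remaining}

One handle is spent on the determinant equation. Each of the other $g-1$ handles supplies $a$ parameters, and there are $n-1$ equations to solve. So the method requires
\[ (g-1)\left\lfloor\tfrac{n-1}{2}\right\rfloor\geq n-1, \]
and for $n\geq2$ this holds in exactly the cases covered by Theorem \ref{thm: surface}. In genus $2$, about half of the parameters are missing. In genus $3$ with $n$ even, exactly one is missing.

\begin{quest}
Is $\Hom(\pi_g,\SL_n)$ rational for all $n\geq3$ and all $g\geq2$?
\end{quest}

For $n=2$ we have $a=0$. There are then no non-zero moves, and adding handles does not help.

\begin{quest}
Is $\Hom(\pi_g,\SL_2)$ stably rational for large $g$?
\end{quest}

\begin{rem}
The proof depends on the choice of the vector $e_0$, so it does not descend to the quotient by conjugation. We make no claim about the rationality of character varieties.
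\end{rem}

\begin{thebibliography}{RBC96}

\bibitem[BC97]{BC97}
V.~V. Benyash-Krivets and V.~I. Chernousov, \emph{Representation varieties of the fundamental groups of non-orientable surfaces}, Sb. Math. \textbf{188} (1997), no.~7, 997--1039.

\bibitem[BKS25]{BKS25}
Tatiana Bandman, Boris Kunyavskii, and Alexei~N. Skorobogatov, \emph{Birational properties of word varieties}, arXiv:2504.15461.

\bibitem[Bud21]{Bud21}
Nero Budur, \emph{Rational singularities, quiver moment maps, and representations of surface groups}, Int. Math. Res. Not. (2021); arXiv:1809.05180.

\bibitem[EGA]{EGA}
Alexander Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique. IV. \'Etude locale des sch\'emas et des morphismes de sch\'emas. III}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{28} (1966).

\bibitem[FG06]{FG06}
Vladimir Fock and Alexander Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

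\bibitem[GK13]{GK13}
Alexander Goncharov and Richard Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), no.~5, 747--813.

\bibitem[Li93]{Li93}
Jun Li, \emph{The space of surface group representations}, Manuscripta Math. \textbf{78} (1993), no.~3, 223--243.

\bibitem[LS05a]{LS05a}
Martin~W. Liebeck and Aner Shalev, \emph{Character degrees and random walks in finite groups of Lie type}, Proc. London Math. Soc. (3) \textbf{90} (2005), no.~1, 61--86.

\bibitem[LS05b]{LS05b}
Martin~W. Liebeck and Aner Shalev, \emph{Fuchsian groups, finite simple groups and representation varieties}, Invent. Math. \textbf{159} (2005), no.~2, 317--367.

\bibitem[LW54]{LW54}
Serge Lang and Andr\'e Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[RBC96]{RBC96}
A.~S. Rapinchuk, V.~V. Benyash-Krivetz, and V.~I. Chernousov, \emph{Representation varieties of the fundamental groups of compact orientable surfaces}, Israel J. Math. \textbf{93} (1996), 29--71.

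\bibitem[Sou86]{Sou86}
A.~R. Sourour, \emph{A factorization theorem for matrices}, Linear and Multilinear Algebra \textbf{19} (1986), no.~2, 141--147.

\bibitem[Won67]{Won67}
W.~M. Wonham, \emph{On pole assignment in multi-input controllable linear systems}, IEEE Trans. Automat. Control \textbf{12} (1967), no.~6, 660--665.

\end{thebibliography}

\end{document}
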